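\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage{algpseudocode}
\usepackage{algorithm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{xmpl}{Example}
\newtheorem{cnstr}{Construction}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\hE}{\widehat{E}}
\newcommand{\hpsi}{\widehat{\psi}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\textbf{Optimal Entanglement Cost of Rebuilding Erasures in Quantum MDS Codes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quantum MDS (maximum distance separable) code stores $k$ logical systems in $n=k+2r$ nodes, so that any $t=k+r$ nodes can recover them. When a node is erased, a new node must be entangled with the survivors in its place. How much quantum communication does this take? The amount, in units of one node and with classical communication free, is called the \emph{entanglement cost}. Senthoor proved that with exactly $t$ helper nodes on a star network the cost is $2t$ if the new node is the hub, and $2t-1$ if a helper is the hub. The case of more than $t$ helpers was left open.

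In this work we find the least cost over all quantum MDS codes, for every $k\ge1$ and every number $d$ of helpers. More generally, we allow $e$ erasures, where $d\le 2t-2e$; this condition is automatic when $e\le k$. Let $s=d-t+e$. (i) We prove that every code, stabilizer or not, has cost at least $2ed/s$ on the first star and $e+2e(d-1)/s$ on the second. (ii) We construct quantum zigzag codes that meet both bounds for all $e$ and $d$ simultaneously. (iii) For one erasure we give explicit optimal codes whose helpers apply no gates, and only lend a $1/s$ fraction of their qudits.
\end{abstract}

\section{Introduction}

Quantum MDS codes protect a quantum state against the loss of entire storage nodes with the least possible redundancy. A code with $n=k+2r$ nodes of dimension $Q$ holds $k$ logical systems of dimension $Q$ and tolerates any $r$ erasures. In other words, any $t=k+r$ nodes suffice for decoding. After an erasure, a \emph{newcomer} communicates with $d\ge t$ surviving nodes, called \emph{helpers}, until the encoded state is restored. We refer to this process as rebuilding. Its \emph{entanglement cost} is the amount of quantum communication used, divided by the size of a node.

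The obvious method is to bring $t$ nodes to the newcomer, decode, encode again, and send the $t$ nodes back. The return trip is needed because quantum data cannot be copied, so the cost is $2t$. Senthoor \cite{Senthoor} proved that this is optimal for every quantum MDS code when $d=t$ and the quantum links form a star around the newcomer. When the hub of the star is a helper, the optimum is $2t-1$. The same paper leaves open what the cost is when $d>t$. Can additional helpers reduce it, and by how much?

For example, let $n=5$ and $k=1$, so that $t=3$. In Section \ref{sec2} we construct a code with these parameters in which each node has $32$ qudits of dimension $8$, labeled by the binary vectors $x=(x_1,\dots,x_5)$. With three helpers, rebuilding a node takes $2\cdot3\cdot32=192$ transmitted qudits by \cite{Senthoor}. With four helpers, node $i$ can be rebuilt by borrowing from each helper only the $16$ qudits with $x_i=0$ and returning them afterwards (Example \ref{ex2}). This takes $2\cdot4\cdot16=128$ qudits. We will see that no MDS code with these parameters can do better on this network.

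For classical data the corresponding problem is well understood. Dimakis et al.\ \cite{Dimakis} showed that if any $t$ nodes of an MDS code determine the data, then each of $d$ helpers must send on average a $1/(d-t+1)$ fraction of its content. For $e$ erasures the fraction is $e/(d-t+e)$ \cite{Cadambe,WTB}. The zigzag codes of Tamo, Wang and Bruck \cite{TWB} index the rows of an array by vectors and attach a translation to every node. Wang, Tamo and Bruck \cite{WTB} showed how these codes rebuild $e$ systematic nodes optimally: choose a hyperplane that is preserved by the translations of the survivors and moved by those of the erased nodes, and read a union of $e$ of its cosets. This idea is the basis of our construction. Ye and Barg \cite{YB} obtained optimal repair of all nodes from arbitrary helper sets, using a Vandermonde parity-check matrix whose entries are commuting matrices. We borrow this algebraic form, and their choice of a least common multiple as the modulus.

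Several quantum problems are related to ours. Yamasaki and Murao \cite{YM} studied the entanglement needed to encode and decode over a network. Communication efficient quantum secret sharing \cite{SS} uses additional parties to lower the cost of extracting the secret, but does not restore a lost share. Quantum locally recoverable codes \cite{GG} reduce the number of helpers at the price of additional redundancy. The recovery procedure of \cite{GG} uses a check of the code and a check of its dual on one small set of positions, and we apply the same principle to parts of nodes.

Two difficulties separate our problem from the earlier ones. The first concerns the lower bound. The classical cut-set argument has a quantum analogue, which compares the Schmidt rank across a cut before and after rebuilding, but it gives only half of the true cost (Theorem \ref{thm:cut}(iii)). For $d=t$ the missing factor was obtained in \cite{Senthoor}. That case is special, since $t$ helpers hold the logical systems and the partners of the other nodes, up to a unitary, and nothing else. For general $d$ we bound the contribution of each Kraus operator of the protocol to the fidelity, using its operator Schmidt decomposition \cite{Nielsen}. The new nodes are placed on one side of the cut and the \emph{erased} nodes on the other, and each side contributes $e$ to the bound.

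The second difficulty concerns the construction. Computing the lost symbols is not enough, because the erased nodes must also be disentangled from the data. Hence a classical code and its dual must both be repaired optimally, and the two repairs must fit into the same part of every helper. We show that one union of $e$ cosets serves both purposes.

Our results are listed below, with $s=d-t+e$.
\begin{itemize}
\item For $d\le2t-2e$, the least cost of rebuilding $e$ erasures, over all quantum MDS codes with parameters $n,k$, is exactly
\[
\frac{2ed}{s}\quad\text{if the newcomer is the hub},\qquad e+\frac{2e(d-1)}{s}\quad\text{if a helper is the hub}
\]
(Theorem \ref{thm:main}). For $e=1$ and $k\ge1$ this covers every $d$, and at $d=t$ it gives the two values of \cite{Senthoor}. With all survivors helping, the cost drops from $2t$ to $2(n-1)/r$.
\item One code attains these values for all erased sets and all helper sets. Its rebuilding algorithm only sends qudits back and forth, and uses no classical messages.
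\item For $e\le k$ the lower bound is a strong converse: below the optimal cost, the fidelity is exponentially small in the number of qubits per node (Corollary \ref{cor:lower}).
\item For one erasure we determine all feasible ways of dividing the cost among the links to the newcomer (Theorem \ref{thm:region}). We also give explicit optimal codes in which the helpers do no processing (Theorem \ref{thm:access}).
\end{itemize}
The range $d>2t-2e$ occurs only when $e>k$. There we determine the cost only within a factor of two.

Section \ref{sec2} defines the model and the codes. Section \ref{sec3} proves the lower bounds and gives the matching rebuilding algorithm. Section \ref{sec4} removes the processing at the helpers for a single erasure, and Section \ref{sec5} concludes with open problems.

\section{Problem Settings and Quantum Zigzag Codes}
\label{sec2}

Notations: We write $[i,j]=\{i,\dots,j\}$ and $[j]=[1,j]$. The Hilbert space of a set $A$ of nodes is $\cH_A$. The norm of an operator is the Hilbert--Schmidt norm, $\|K\|^2=\tr K^\dagger K$. Identity factors in tensor products are usually omitted.

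In this section we describe the rebuilding model, which is that of \cite{Senthoor} extended to several erasures. We then construct our codes and show that they are MDS.

\subsection{Problem Settings}

Fix $k\ge0$ and $r\ge1$, and let $n=k+2r$ and $t=k+r$. An $[[n,k]]_Q$ code is an isometry from $(\mathbb{C}^Q)^{\otimes k}$ to $(\mathbb{C}^Q)^{\otimes n}$. Encoding one half of a maximally entangled state gives a pure state $\ket\psi$ of the $n$ nodes and a reference system $R$ of dimension $Q^k$.

The code is MDS if it corrects any $r$ erasures and any $r$ nodes are maximally mixed. (For $k\ge1$ the second condition follows from the first \cite{Rains}; see also \cite{HG}.) Equivalently, $R$ together with any $r$ nodes is maximally mixed. This system and the remaining $t$ nodes both have dimension $Q^t$, and $\ket\psi$ is pure. So a code is MDS if and only if
\begin{equation}\label{eq:mds}
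\text{every set of at most $t$ nodes is maximally mixed in }\ket\psi .
\end{equation}
Our lower bounds use no other property of the code.

Suppose a set $E$ of $e$ nodes is erased, $1\le e\le r$. Let $D\subseteq[n]\setminus E$ be a set of $d$ helpers, $t\le d\le n-e$, and let $N$ be the set of the other survivors. Throughout the paper,
\[
s=d-t+e,\qquad\text{so that}\qquad e\le s\le r .
\]
The newcomer is a single site that must produce $e$ new nodes $\hE$. A \emph{network} is a set of links among the helpers and the newcomer. A link of dimension $M$ is a maximally entangled state of Schmidt rank $M$ shared by its two ends, and it costs $\log_QM$. By teleportation, it can carry quantum messages in either direction, as long as the product of their dimensions is at most $M$. The \emph{entanglement cost} is the sum of the costs of the links. In the \emph{newcomer star}, each helper is linked to the newcomer only. In the \emph{helper star}, one helper is linked to each of the other helpers and to the newcomer.

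A \emph{protocol} consists of local operations and unlimited classical communication among the newcomer and all survivors, including those in $N$. It cannot act on $E$ or $R$. Let $\ket\hpsi$ be the state $\ket\psi$ with $\hE$ in place of $E$. If $\rho$ is the final state of $R$, the survivors and $\hE$, the \emph{fidelity} is $f=\bra\hpsi\rho\ket\hpsi$. The protocol is \emph{exact} if $f=1$, which means that every encoded state is restored.

For $B\subseteq D$, let $M(B)$ be the product of the dimensions of the links with exactly one end in $B$. Every protocol, including the final disposal of work space, has Kraus operators that are tensor products over the sites. Applying them to the link states gives operators $K_\omega:\cH_{D\cup N}\to\cH_{D\cup N}\otimes\cH_{\hE}$ with the following properties.
\begin{itemize}
\item[(K1)] $\sum_\omega K_\omega^\dagger K_\omega=I$ and $f=\sum_\omega\|\bra\hpsi K_\omega\ket\psi\|^2$. Here $\bra\hpsi K_\omega\ket\psi$ is a vector in $\cH_E$.
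\item[(K2)] $K_\omega=K'_\omega\otimes Z_\omega$, where $Z_\omega$ acts on $\cH_N$, because no link touches $N$.
\item[(K3)] For $B\subseteq D$ and $A=D\setminus B$, the operator $K'_\omega$ is a sum of at most $M(B)$ products $Y\otimes Y'$, with $Y:\cH_A\to\cH_A\otimes\cH_{\hE}$ and $Y':\cH_B\to\cH_B$. This follows by expanding the links that leave $B$ in their Schmidt bases.
\end{itemize}

\subsection{Quantum Zigzag Codes}

We take the quantum polynomial code \cite{AB,CGL} and replace its evaluation points by the generalized permutation matrices of a zigzag code. The underlying classical array has $n+k=2t$ columns. The first $n$ are the nodes, and the last $k$ form the reference.

\begin{cnstr}[Quantum zigzag code]\label{cnstr1}
Let $m$ be a positive integer and $\F=\F_q$. Index $p=m^n$ rows by the vectors of $\Z_m^n$. Let $v_j$ be the $j$-th unit vector for $j\in[n]$, and let $v_j=0$ for $j\in[n+1,2t]$. Choose nonzero $\lambda_1,\dots,\lambda_{2t}\in\F$ such that
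\begin{equation}\label{eq:distinct}
\lambda_1^m,\dots,\lambda_{2t}^m\text{ are distinct.}
\end{equation}
Let $P_j$ be the $p\times p$ matrix that moves the entry in row $x$ to row $x+v_j$ and multiplies it by $\lambda_j$. Define
\[
\cC=\Big\{(c_1,\dots,c_{2t}):\ c_j=\sum_{l=0}^{t-1}P_j^lg_l,\quad g_0,\dots,g_{t-1}\in\F^p\Big\},
\qquad
\ket\psi=|\cC|^{-1/2}\sum_{c\in\cC}\ket{c_1}\cdots\ket{c_{2t}} .
\]
Each node consists of $p$ qudits of dimension $q$, so $Q=q^p$. A logical basis state $\ket w$, $w\in(\F^p)^k$, is encoded as the uniform superposition of $\ket{c_1}\cdots\ket{c_n}$ over the codewords whose last $k$ columns equal $w$.
\end{cnstr}

Condition \eqref{eq:distinct} holds, for instance, if $q>2tm$ and $\lambda_j=\theta^j$ for a primitive element $\theta$.

\subsection{MDS Property}

\begin{thm}\label{thm:mds}
The matrices $P_j$ commute, their pairwise differences are invertible, and Construction \ref{cnstr1} is an $[[n,k]]_Q$ MDS code.
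\end{thm}
\begin{IEEEproof}
Translations commute, and $P_j^m=\lambda_j^mI$. For $i\neq j$, the matrix $P_i-P_j$ is a factor of $P_i^m-P_j^m=(\lambda_i^m-\lambda_j^m)I$, so it is invertible. Hence for any $t$ columns the Vandermonde matrix $(P_j^l)$ is invertible over the commutative algebra generated by the $P_j$. So the projection of $\cC$ onto any $t$ columns is a bijection onto $(\F^p)^t$.

Applying this to a set of $t$ columns and to its complement shows that $\ket\psi$ is maximally entangled between the two. In particular $R$ is maximally mixed, so the encoding is an isometry, and \eqref{eq:mds} holds.
\end{IEEEproof}

\section{Rebuilding From Any Number of Helpers}
\label{sec3}

We first prove lower bounds for arbitrary quantum MDS codes. We then show that Construction \ref{cnstr1} meets them, and finally consider links of unequal cost.

\subsection{Lower Bounds}

The next lemma bounds the contribution of one Kraus operator to the fidelity.

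\begin{lem}\label{lem:kraus}
Partition the survivors of an MDS code into sets $A,B,C$ with $|A|,|B|\le t-e$. Let $U$ be a unitary on $\cH_C$. Let $K$ be a sum of at most $M$ products $Y\otimes Y'$, with $Y:\cH_A\to\cH_A\otimes\cH_{\hE}$ and $Y':\cH_B\to\cH_B$. Then
\[
\big\|\bra\hpsi K\otimes U\ket\psi\big\|^2\le\frac{M}{Q^{2e}}\cdot\frac{\|K\|^2}{Q^{|A|+|B|}} .
\]
\end{lem}
\begin{IEEEproof}
Take an operator Schmidt decomposition $K=\sum_{a=1}^M\mu_aY_a\otimes Y'_a$, where $\|Y_a\|=\|Y'_a\|=1$, $\mu_a\ge0$, and $\sum_a\mu_a^2=\|K\|^2$. Let $\ket\phi\in\cH_E$ be a unit vector. The number $\bra\phi\bra\hpsi Y_a\otimes Y'_a\otimes U\ket\psi$ is the inner product of the two vectors
\[
Y_a^\dagger\ket\hpsi\qquad\text{and}\qquad(\bra\phi\otimes Y'_a\otimes U)\ket\psi ,
\]
both of which lie in $\cH_R\otimes\cH_{A\cup B\cup C}$.

By \eqref{eq:mds}, the nodes $A\cup\hE$ are maximally mixed in $\ket\hpsi$. So the first vector has squared norm $\tr(Y_aY_a^\dagger)/Q^{|A|+e}=Q^{-|A|-e}$. Likewise the nodes $E\cup B$ are maximally mixed in $\ket\psi$. So the second vector has squared norm $\tr\big(\ket\phi\bra\phi\otimes (Y'_a)^\dagger Y'_a\big)/Q^{|B|+e}=Q^{-|B|-e}$. Two applications of the Cauchy--Schwarz inequality give
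\[
\big|\bra\phi\bra\hpsi K\otimes U\ket\psi\big|^2\le\frac{(\sum_a\mu_a)^2}{Q^{|A|+|B|+2e}}\le\frac{M\|K\|^2}{Q^{|A|+|B|+2e}} .
\]
Maximizing over $\ket\phi$ proves the lemma.
\end{IEEEproof}

In an exact protocol, the survivors without links can only apply unitary corrections. A statement of this kind appears in \cite[Lemma 3]{Senthoor}. We include a short proof of the form that we need.

\begin{lem}\label{lem:idle}
In an exact protocol for an MDS code, $Z_\omega$ is a multiple of a unitary whenever $K_\omega\ket\psi\neq0$.
\end{lem}
\begin{IEEEproof}
Let $\nu=Q^{|N|}$ and $\pi_\omega=\|K_\omega\ket\psi\|^2$, so that $\sum_\omega\pi_\omega=1$. Let $\sigma_\omega$ be the unnormalized reduced state of $K'_\omega\ket\psi$ on $N$. By exactness, $K_\omega\ket\psi$ is the product of $\ket\hpsi$ and a vector of $\cH_E$. Since $|N|\le t$, \eqref{eq:mds} gives $Z_\omega\sigma_\omega Z_\omega^\dagger=\pi_\omega I/\nu$. If $\pi_\omega>0$, then $Z_\omega$ is invertible and
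\begin{equation}\label{eq:amhm}
\tr\sigma_\omega\cdot\frac{\|Z_\omega\|^2}{\nu}
=\pi_\omega\,\frac{\tr\big((Z_\omega^\dagger Z_\omega)^{-1}\big)\,\tr\big(Z_\omega^\dagger Z_\omega\big)}{\nu^2}\ge\pi_\omega ,
\end{equation}
with equality only if all eigenvalues of $Z_\omega^\dagger Z_\omega$ are equal.

Let $\rho_D$ be the reduced state of $\ket\psi$ on $D$. Taking the trace of $\sum_\omega K_\omega^\dagger K_\omega=I$ against $\rho_D\otimes I/\nu$ shows that the left sides of \eqref{eq:amhm}, summed over all $\omega$, equal $1$. Hence equality holds whenever $\pi_\omega>0$.
\end{IEEEproof}

\begin{thm}\label{thm:cut}
Consider any quantum MDS code, any network and any protocol. Let $B$ be a set of $s$ helpers.\\
(i) If $d\le2t-2e$ and the protocol is exact, then $M(B)\ge Q^{2e}$.\\
(ii) If $e\le k$, then $f\le M(B)/Q^{2e}$.\\
(iii) For all parameters, $f\le M(B)/Q^{e}$.
\end{thm}
\begin{IEEEproof}
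Let $A=D\setminus B$, so that $|A|=t-e$.

Part (i): The assumption on $d$ says that $|B|\le t-e$. Keep only those $\omega$ with $K_\omega\ket\psi\ne0$. By Lemma \ref{lem:idle}, after moving a scalar into $K'_\omega$ we may assume that $Z_\omega$ is unitary. Taking the trace in (K1) then gives $\sum_\omega\|K'_\omega\|^2\le Q^d$. By (K3) and Lemma \ref{lem:kraus} with $C=N$,
\[
1=f\le\frac{M(B)}{Q^{2e}}\sum_\omega\frac{\|K'_\omega\|^2}{Q^d}\le\frac{M(B)}{Q^{2e}} .
\]

Part (ii): The set $B\cup N$ has $n-t=r$ nodes, and $r\le t-e$ because $e\le k$. By (K2) and (K3), Lemma \ref{lem:kraus} applies to $K_\omega$ with the partition $A$, $B\cup N$, $\emptyset$ and with $M=M(B)$. Sum over $\omega$ and use $\sum_\omega\|K_\omega\|^2=Q^{n-e}$.

Part (iii): Consider the cut between $A\cup\hE$ and all other systems. The vector $K_\omega\ket\psi$ has Schmidt rank at most $M(B)Q^{t-e}$ across it. So it is fixed by a projector of at most this rank on $\cH_A\otimes\cH_{\hE}$. By \eqref{eq:mds}, this projector maps $\ket\hpsi$ to a vector of squared norm at most $M(B)Q^{t-e}/Q^t$. Hence $\|\bra\hpsi K_\omega\ket\psi\|^2\le M(B)Q^{-e}\|K_\omega\ket\psi\|^2$, and we sum over $\omega$.
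\end{IEEEproof}

Note that $d\le n-e=2t-k-e$. Thus $e\le k$ implies $d\le2t-2e$ for every helper set.

\begin{cor}\label{cor:lower}
Let $d\le 2t-2e$. For any quantum MDS code, an exact protocol costs at least $2ed/s$ on the newcomer star, at least $e+2e(d-1)/s$ on the helper star, and at least $ed/s$ on any network. If $e\le k$, a protocol on the newcomer star with cost $2ed/s-\delta$ has fidelity at most $Q^{-\delta s/d}$.
\end{cor}
\begin{IEEEproof}
On the newcomer star, let $B$ be a uniformly random $s$-subset of $D$. Each link leaves $B$ with probability $s/d$, so the mean of $\log_QM(B)$ is $s/d$ times the cost. Parts (i) and (ii) of Theorem \ref{thm:cut} give the first and the last claims. On any network, each link leaves $B$ with probability at most $2s/d$, which gives $ed/s$.

On the helper star, choose $B$ among the $d-1$ helpers other than the hub. This is possible because $d-s=t-e\ge s\ge1$. The same averaging shows that the links of these helpers cost at least $2e(d-1)/s$ in total. Finally, $\ket\hpsi$ has Schmidt rank $Q^e$ between $\hE$ and the rest. So (K3) with $B=D$ shows that the link to the newcomer costs at least $e$.
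\end{IEEEproof}

\subsection{Rebuilding Algorithm}

We now turn to Construction \ref{cnstr1}, and assume that $s$ divides $m$. Lemma \ref{lem:checks} gives the parity checks and the codewords that are supported on $E\cup D$. Lemma \ref{lem:split} shows that, under three rank conditions, the erased nodes are entangled only with an $e/s$ fraction of each helper. Lemma \ref{lem:coef} shows that the conditions can be met.

We choose the rows as in \cite{WTB}. Let
\[
u=\sum_{i\in E}v_i,\qquad X_w=\{x\in\Z_m^n:\ u\cdot x\equiv w\pmod s\},\qquad X=X_0\cup\dots\cup X_{e-1},
\]
where the subscript $w$ is taken modulo $s$. Each coset $X_w$ has $p/s$ rows, so $|X|=ep/s$. Write $\F^X$ for the vectors of $\F^p$ supported on $X$, and $\Pi$ for the coordinate projection onto $\F^X$. Since $u\cdot v_j$ is $1$ for $j\in E$ and $0$ otherwise, we have two observations.
\begin{itemize}
\item[(O1)] For $j\notin E$, the matrix $P_j$ preserves every coset, and so commutes with $\Pi$.
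\item[(O2)] For $i\in E$, the matrix $P_i$ maps $\F^{X_w}$ onto $\F^{X_{w+1}}$.
\end{itemize}

Let $J=E\cup D$, so that $|J|=t+s$. Define the invertible matrices
\[
V_j=\prod_{h\in J\setminus\{j\}}(P_j-P_h)^{-1},\quad G_j=\prod_{h\in[2t]\setminus J}(P_j-P_h)\quad(j\in J),
\qquad H_j=\prod_{i\in E}(P_j-P_i)\quad(j\in D).
\]

\begin{lem}\label{lem:checks}
(i) Every $c\in\cC$ satisfies $\sum_{j\in J}P_j^lV_jc_j=0$ for $l\in[0,s-1]$.\\
(ii) For any $a_0,\dots,a_{s-1}\in\F^p$, there is a codeword with $c_j=G_j\sum_{l=0}^{s-1}P_j^la_l$ for $j\in J$, and $c_j=0$ for $j\notin J$.
\end{lem}
\begin{IEEEproof}
Part (i): The Lagrange identity $\sum_{j\in J}\xi_j^b\prod_{h\in J\setminus\{j\}}(\xi_j-\xi_h)^{-1}=0$ holds for $0\le b\le|J|-2$. After clearing denominators it is an identity of integer polynomials, so it holds for the commuting matrices $P_j$. Substituting the definition of $c_j$ produces only exponents $b\le(s-1)+(t-1)=|J|-2$.

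Part (ii): There are $t-s$ columns outside $J$. Hence $\prod_{h\notin J}(\xi I-P_h)\sum_l\xi^la_l$ is a polynomial in $\xi$ of degree at most $t-1$, with coefficients in $\F^p$. Take these coefficients as $g_0,\dots,g_{t-1}$.
\end{IEEEproof}

We will restrict the checks in (i) to the rows $X$, and take the vectors $a_l$ in (ii) from $\F^X$. We first look at the smallest case.

\begin{xmpl}\label{ex1}
Let $n=5$, $k=1$, $m=2$ and $q=8$, and let $\lambda_1,\dots,\lambda_6$ be distinct and nonzero. Squaring is injective in $\F_8$, so \eqref{eq:distinct} holds. Let $E=\{1\}$ and $D=\{2,3,4,5\}$. Then $s=2$ and $X=\{x:x_1=0\}$. The two checks, restricted to $X$, express $\Pi V_1c_1$ and $\Pi P_1V_1c_1$ through $16$ symbols from each helper. These are the two halves of $V_1c_1$, so they determine $c_1$. Dually, for $a_0,a_1\in\F^X$, the codeword $c_j=(P_j-P_6)(a_0+P_ja_1)$ vanishes on the reference and is supported on $X$ in every helper. Its first column is arbitrary, because $a_0$ and $P_1a_1$ occupy opposite halves of the rows.
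\end{xmpl}

In general we need the following conditions.
\begin{itemize}
\item[(C1)] The map $(\F^p)^E\to(\F^X)^s$ given by $(z_i)_{i\in E}\mapsto\big(\Pi\sum_{i\in E}P_i^lz_i\big)_{l\in[0,s-1]}$ is invertible.
\item[(C2)] The map $(\F^X)^s\to(\F^p)^E$ given by $(a_l)_{l\in[0,s-1]}\mapsto\big(\sum_lP_i^la_l\big)_{i\in E}$ is invertible.
\item[(C3)] For each $j\in D$, the submatrix of $H_j$ with rows and columns outside $X$ is invertible.
\end{itemize}
Condition (C1) repairs the code and (C2) repairs its dual. Condition (C3), which is vacuous when $s=e$, places both repairs in the same qudits. For a helper $j$ define
\begin{equation}\label{eq:local}
y_j=\Pi H_j^{-1}c_j,\qquad y'_j=(I-\Pi)c_j .
\end{equation}
We write $y=(y_j)_{j\in D}$ and $c_E=(c_i)_{i\in E}$.

\begin{lem}\label{lem:split}
Suppose (C1)--(C3) hold. Then $c_j\mapsto y_j+y'_j$ is a bijection of $\F^p$ for each $j\in D$. Moreover, there are linear maps $\Lambda:(\F^X)^D\to(\F^p)^E$ and $\Gamma:(\F^p)^E\to(\F^X)^D$ with $\Lambda\Gamma=I$ such that the following holds. After the changes of basis \eqref{eq:local} and
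\begin{equation}\label{eq:hub}
y\mapsto(z,\bar y)=(\Lambda y,\ y-\Gamma\Lambda y)\in(\F^p)^E\times\ker\Lambda,
\end{equation}
the state $\ket\psi$ is the product of $Q^{-e/2}\sum_z\ket z\ket z$, held by $E$ and the register $z$, and a state of all other registers.
\end{lem}
\begin{IEEEproof}
Suppose $y_j+y_j'=0$. The two terms have disjoint supports, so both vanish. Then $b=H_j^{-1}c_j$ is supported outside $X$, and $H_jb=c_j$ vanishes outside $X$. By (C3) we get $b=0$, so $c_j=0$. This proves the first claim.

Next we construct $\Lambda$. For $j\in D$ write $V_j=V'_jH_j^{-1}$, where $V'_j=\prod_{h\in D\setminus\{j\}}(P_j-P_h)^{-1}$. By (O1), $P_j^lV'_j$ commutes with $\Pi$. Applying $\Pi$ to Lemma \ref{lem:checks}(i) gives
\[
\Pi\sum_{i\in E}P_i^l(V_ic_i)=-\sum_{j\in D}P_j^lV'_j\,y_j,\qquad l\in[0,s-1].
\]
By (C1), these equations determine the vectors $V_ic_i$ as linear functions of $y$. Hence there is a linear map $\Lambda$ with $c_E=\Lambda y$ for every codeword.

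Now we construct $\Gamma$. Given $z\in(\F^p)^E$, use (C2) to find the unique $a_0,\dots,a_{s-1}\in\F^X$ with $\sum_lP_i^la_l=G_i^{-1}z_i$ for all $i\in E$. Let $c(z)$ be the corresponding codeword of Lemma \ref{lem:checks}(ii). It is linear in $z$, equals $z$ on $E$, and vanishes outside $J$. By (O1), its column $j$ lies in $\F^X$ for each $j\in D$, so all its parts $y'_j$ vanish. Let $\Gamma z$ be its part $y$. Since $c(z)$ is a codeword, $\Lambda\Gamma z=z$. Therefore \eqref{eq:hub} is a bijection, with inverse $y=\Gamma z+\bar y$.

Finally, $\cC$ is the direct sum of $\{c(z):z\in(\F^p)^E\}$ and $\cC_0=\{c\in\cC:c_E=0\}$. In the new coordinates, $c(z)$ equals $z$ on $E$, equals $z$ in the register $z$, and is zero elsewhere. Every word of $\cC_0$ is zero on $E$ and in the register $z$, because $\Lambda y=c_E$. The two summands thus occupy disjoint registers, and the uniform superposition over $\cC$ factors as claimed.
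\end{IEEEproof}

Lemma \ref{lem:split} leads to Algorithm \ref{alg1}. Each invertible linear map is applied as the unitary that permutes the basis states accordingly.

\begin{algorithm}
\begin{algorithmic}[1]
\State Each helper $j$ applies $c_j\mapsto y_j+y'_j$ and sends the qudits in rows $X$, which hold $y_j$, to the hub.
\State The hub applies \eqref{eq:hub} and discards the register $z$.
\State The hub prepares $Q^{-e/2}\sum_z\ket z\ket z$ on $\hE$ and a fresh register $z$.
\State The hub inverts \eqref{eq:hub} and returns the rows $X$ to the helpers, which invert their maps from Line 1.
\State If the hub is a helper, it sends $\hE$ to the newcomer.
\end{algorithmic}
\caption{Rebuilding the nodes $E$ of a quantum zigzag code from the helpers $D$.}
\label{alg1}
\end{algorithm}

It remains to choose the coefficients. We follow the leading-term argument that proves the MDS property in \cite{WTB}.

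\begin{lem}\label{lem:coef}
(i) If $e=1$, then (C1)--(C3) hold for all coefficients allowed in Construction \ref{cnstr1}.\\
(ii) Given $n,k,m$, every large enough finite field contains allowed coefficients for which (C1)--(C3) hold for all pairs $E,D$ with $s\mid m$.
\end{lem}
\begin{IEEEproof}
Consider the map in (C2). By (O2), the rows $X_w$ of the outputs depend only on the rows $X_{w-l}$ of the inputs $a_l$. These rows belong to $X$ for exactly $e$ values $l_1<\dots<l_e$ in $[0,s-1]$, and different $w$ involve disjoint input coordinates. So the map is a direct sum of $s$ square matrices, one for each $w$. If $E=\{i_1,\dots,i_e\}$, each of them has the block form
\begin{equation}\label{eq:block}
\big(\lambda_{i_a}^{l_b}\,T_{a,b}\big)_{a,b\in[e]},
\end{equation}
where the $T_{a,b}$ are permutation matrices of size $p/s$. For the map in (C1), the rows $X_w$ of the inputs affect only the rows $X_{w+l}$ of the $l$-th output. Again these belong to $X$ for exactly $e$ values of $l$. So this map is a direct sum of transposes of matrices of the form \eqref{eq:block}.

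Part (i): For $e=1$, the matrix \eqref{eq:block} is a nonzero multiple of a permutation matrix. Let $E=\{i\}$. By (O1) and (O2), the submatrix of $H_j=P_j-P_i$ on $X_1\cup\dots\cup X_{s-1}$ is block triangular. Its diagonal blocks are the restrictions of $P_j$ to the cosets, so it is invertible.

Part (ii): Regard the $\lambda_j$ as indeterminates and expand the determinant of \eqref{eq:block}. The exponent of $\lambda_{i_e}$ in a term is at most $l_ep/s$, with equality only if block row $e$ is matched entirely to block column $e$. Remove this block row and column and repeat. It follows that the coefficient of $\prod_a\lambda_{i_a}^{l_ap/s}$ is $\prod_a\det T_{a,a}=\pm1$.

For (C3), set $\lambda_j=1$ and $\lambda_i=0$ for $i\in E$. Then $H_j$ becomes a permutation matrix that preserves $X$, and the minor in question equals $\pm1$.

Thus all these determinants are nonzero polynomials in every characteristic. Multiply them over all pairs $E,D$, and multiply the result by $\prod_j\lambda_j\prod_{i<j}(\lambda_i^m-\lambda_j^m)$. The product is a nonzero polynomial whose degree is bounded in terms of $n,k,m$. Over any field with more elements than this degree, it is nonzero at some point.
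\end{IEEEproof}

We can now state the main result.

\begin{thm}\label{thm:main}
Let $n=k+2r$ and $m=\operatorname{lcm}(1,\dots,r)$. Over every large enough finite field, Construction \ref{cnstr1} gives an MDS code that exactly rebuilds any $e\le r$ nodes from any $d$ helpers, $t\le d\le n-e$, at cost
\[
\frac{2ed}{d-t+e}\quad\text{on the newcomer star},\qquad e+\frac{2e(d-1)}{d-t+e}\quad\text{on the helper star}.
\]
If $d\le2t-2e$, and in particular if $e\le k$, no exact protocol for any $[[n,k]]_Q$ MDS code, with any $Q$, costs less on the same star.
\end{thm}
\begin{IEEEproof}
Every possible $s$ divides $m$. Choose the coefficients by Lemma \ref{lem:coef}(ii). The code is MDS by Theorem \ref{thm:mds}. By Lemma \ref{lem:split}, the erased nodes and the register discarded in Line 2 are together in a pure state, in tensor product with everything else. Line 3 replaces this factor by an identical one, with $\hE$ in place of $E$. Hence Line 4 produces $\ket\hpsi$.

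Each helper other than the hub sends $ep/s$ qudits of dimension $q$ and receives as many. Since $Q=q^p$, its link costs $2e/s$. Line 5, when it is needed, costs $e$. This gives the two formulas, and Corollary \ref{cor:lower} gives their optimality.
\end{IEEEproof}

{\bf Remark:} The field may have characteristic two, so the nodes may consist of qubits. For $d>2t-2e$, averaging Theorem \ref{thm:cut}(iii) as in Corollary \ref{cor:lower} shows that the two costs are within a factor of two of optimal. Some restriction on the parameters is necessary. If $k=0$ and $e=d=t$, the newcomer can prepare $\ket\hpsi$ by itself and distribute it at cost $t$, which is half of the first formula.

\subsection{Links of Unequal Cost}

Some links may supply more entanglement than others. For one erasure, the constraints of Theorem \ref{thm:cut} are the only ones.

\begin{thm}\label{thm:region}
Let $k\ge1$ and $e=1$, and let $\beta_1,\dots,\beta_{n-1}\ge0$ be rational budgets for the links from the survivors to the newcomer. Some quantum MDS code can be rebuilt exactly within these budgets if and only if every $r$ of the $\beta_j$ sum to at least $2$.
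\end{thm}
\begin{IEEEproof}
Necessity is Theorem \ref{thm:cut}(i) with $d=n-1$ and $s=r$, where links of dimension one are allowed.

For sufficiency, number the survivors so that $\beta_1\le\dots\le\beta_{n-1}$, and put $\beta_0=0$. For $b\in[0,r-1]$ let $w_b=(r-b)(\beta_{b+1}-\beta_b)/2$. Then $W=\sum_bw_b=(\beta_1+\dots+\beta_r)/2\ge1$. Store several independent copies of the code of Theorem \ref{thm:main} on the same $n$ nodes. The result is MDS by \eqref{eq:mds}. Choose the number of copies so that they can be divided in the proportions $w_b/W$. Rebuild the $b$-th part from the helpers $[b+1,n-1]$, for which $s=r-b$. The link of survivor $j$ then costs
\[
\sum_{b<\min(j,r)}\frac{w_b}{W}\cdot\frac{2}{r-b}=\frac{\beta_{\min(j,r)}}{W}\le\beta_j .
\]
\end{IEEEproof}

\section{Optimal Access for a Single Erasure}
\label{sec4}

In Algorithm \ref{alg1} a helper transmits only part of its qudits, but Line 1 involves all of them. In this section we fix $e=1$ and the number $d$ of helpers, and remove this step. The helper's maps for different erased nodes turn out to commute, so all of them can be applied once, at encoding time.

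\subsection{Code Construction}

For $i\in[n]$, let $\Pi_i$ be the coordinate projection onto the rows with $x_i=0$.

\begin{cnstr}\label{cnstr2}
Let $s=d-t+1$, and take Construction \ref{cnstr1} with $m=s$. For distinct $i,j\in[n]$ define
\[
S_{j,i}=\Pi_i(P_j-P_i)^{-1}+I-\Pi_i,\qquad S_j=\prod_{i\in[n]\setminus\{j\}}S_{j,i}.
\]
In every term of the encoded state, node $j$ stores $S_jc_j$ in place of $c_j$.
\end{cnstr}

The matrix $S_{j,i}$ is the map $c_j\mapsto y_j+y_j'$ of \eqref{eq:local} for $E=\{i\}$. It is invertible by Lemmas \ref{lem:split} and \ref{lem:coef}(i). So the new code differs from the old one by a unitary on each node, and it is MDS by \eqref{eq:mds}. It has $s^n$ qudits per node, and it is explicit over any field with $q>2ts$.

\subsection{Optimal Rebuilding}

\begin{thm}\label{thm:access}
In Construction \ref{cnstr2}, any node $i$ can be rebuilt exactly from any $d$ helpers, each of which only sends its qudits in the rows with $x_i=0$ to the newcomer and receives them back. If $k\ge1$, both the cost $2d/s$ and the accessed fraction $1/s$ are optimal on the newcomer star among all quantum MDS codes.
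\end{thm}
\begin{IEEEproof}
Let $h,i,j\in[n]$ be distinct. The matrix $S_{j,h}$ belongs to the algebra generated by $P_j,P_h,\Pi_h$. Each of these commutes with each of $P_j,P_i,\Pi_i$. Hence $S_{j,h}$ commutes with $S_{j,i}$ and with $\Pi_i$. We can therefore write $S_j=S'S_{j,i}$, where $S'=\prod_{h\ne i,j}S_{j,h}$ is invertible and commutes with $\Pi_i$.

Thus $S'$ acts separately on the rows with $x_i=0$ and on the other rows. The former hold $S'y_j$ and the latter hold $S'y'_j$. For each helper, the newcomer inverts $S'$ on the qudits it receives. It then performs the operations of the hub in Lines 2--4, and applies $S'$ again before returning the qudits. The fixed unitary $S'$ on the qudits that stay at the helper commutes with all of these operations. So the state is restored as in Theorem \ref{thm:main}.

The cost is optimal by Corollary \ref{cor:lower}. Now suppose an exact protocol for some MDS code acts only on a fixed set of the helpers' qudits, forming a fraction $\alpha$ of them. The newcomer can borrow these qudits and run the whole protocol itself, at cost $2d\alpha$. By Corollary \ref{cor:lower}, $\alpha\ge1/s$.
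\end{IEEEproof}

\begin{xmpl}\label{ex2}
Applying Construction \ref{cnstr2} to the code of Example \ref{ex1} gives the code of the introduction. Each node has $32$ qudits of dimension $8$, that is, $96$ qubits, and each of the four helpers lends $48$ qubits. The total is $384$ transmitted qubits, compared with $576$ for three helpers. By Corollary \ref{cor:lower}, any protocol on this star that uses $40$ fewer qubits has fidelity at most $2^{-20}$.
\end{xmpl}

\section{Summary}
\label{sec5}

We determined the least entanglement cost of rebuilding $e$ nodes of a quantum MDS code from $d$ helpers on both star networks, for $d\le 2t-2e$. For one erasure this covers every number of helpers and every $k\ge1$, which answers the question left in \cite{Senthoor} for the best codes with these parameters. The optimum is reached by borrowing and returning the same fraction $e/(d-t+e)$ of each helper that a classical code has to read, and the rows are selected by the coset rule of \cite{WTB}.

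Several questions remain. First, for $d>2t-2e$ our bounds differ by a factor of up to two. For one erasure this leaves only the case $k=0$, $d=n-1$, where a fixed entangled state is rebuilt from all the survivors.

Second, Corollary \ref{cor:lower} shows that no network improves on the newcomer star by more than a factor of two when $d\le2t-2e$, but it does not identify the best network. We also do not determine the cost for each individual code, which may exceed the optimum when $d>t$.

Finally, the number of qudits per node in our codes is exponential in $n$, and for $e\ge2$ the coefficients are only shown to exist. It would be useful to know the smallest node size at which the bounds can be met, and to have explicit coefficients for several erasures.

\end{document}
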